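# Logarithmic Programs for Open Quantum Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** A programmable processor reproduces the dynamics $e^{t\mathcal L}$ of an open system from a program state that encodes the time $t$. For many basic generators, no finite program does this exactly. We determine, for every finite-dimensional Lindbladian, how the least program dimension on a bounded time interval grows as the error $\epsilon$ tends to zero. Up to constant factors it is $1$, $\log\log(1/\epsilon)$, $\log(1/\epsilon)$, $\log^2(1/\epsilon)$, or $\epsilon^{-(1/2-1/m)}$ with $m\in\{3,4,\dots,\infty\}$. All these laws occur, and explicit conditions on the Hamiltonian and the jump operators decide which one applies. The same laws govern exact quasi-sampling protocols of programming cost $\epsilon$. Quantum programs can be far smaller than classical ones: a driven qubit with decay and dephasing needs dimension $\Theta(\log\log(1/\epsilon))$, against $\Omega(\epsilon^{-1/6})$ classically. For spontaneous emission over all times, the least error and the least programming cost of a $D$-dimensional program are both $\Theta(e^{-2\pi\sqrt D})$.

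***Introduction.***— A programmable processor is a fixed quantum operation whose action on the data is selected by a program state. Distinct unitaries require orthogonal programs [2], and universal approximate processors need a program dimension polynomial in the inverse error [3,4]. Noisy channels can be much cheaper. Channels covariant under an irreducible representation have exact finite programs [5], although the amplitude damping family has none [6].

Jing, Guo, Zhu, Yao and Wang [1] posed the programming problem for Lindbladian semigroups. They gave exact programs for Pauli and covariant generators, and derived the necessary condition $\mathcal L=\alpha(\mathcal E-\mathcal I)$ with $\mathcal E$ a channel. For generators that violate it they turned to quasi-sampling, with a protocol for spontaneous emission of dimension 12 and overhead 5. They left the optimality of such protocols open.

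Later work found the optimal overhead for programming all channels from Choi states, where the excess overhead falls only as the inverse logarithm of the program dimension [9]. Finite families with nonorthogonal programs have also been characterized [10]. Amplitude damping has been studied for particular processors, such as port-based teleportation [7,8]. These results do not give the least program dimension of a general Lindbladian.

In this work we determine its order for every generator, optimizing over all processors and all program states. Between exact programmability and the power laws we find exactly three intermediate regimes, all logarithmic. They contain the standard models of a decaying qubit. For spontaneous emission we also find the optimal error and the optimal cost up to constant factors.

***Program dimension of a Lindbladian.***— On $\mathbb C^d$, write

$$\mathcal L(\rho)=G\rho+\rho G^\dagger+\sum_jL_j\rho L_j^\dagger,\qquad G=-iH-\tfrac12\sum_jL_j^\dagger L_j,$$

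with $I,L_1,L_2,\dots$ linearly independent. Put $\Phi_t=e^{t\mathcal L}$ and fix $0<T<\infty$. Following [1], a protocol consists of a map $\mathcal P$ and a continuous family of program states $\pi_t$. We consider two quantities.

- $D_\epsilon$ is the least program dimension for which a channel $\mathcal P$ achieves $\frac12\|\mathcal P(\cdot\otimes\pi_t)-\Phi_t\|_\diamond\le\epsilon$ on $[0,T]$.
- $D^{\rm qs}_\epsilon$ is the least program dimension for which a Hermiticity- and trace-preserving (HPTP) map achieves $\mathcal P(\cdot\otimes\pi_t)=\Phi_t$ on $[0,T]$ with programming cost $\log_2\|\mathcal P\|_\diamond\le\epsilon$.

Give the operator $\mathrm{ad}_G^k(L_j)$ the weight $2k+1$, where $\mathrm{ad}_G=[G,\cdot\,]$. Let $\mathcal W_w$ be the span of all products of such operators with total weight at most $w$, including $I$. Define

$$\mathcal S_n=\operatorname{span}\{X^\dagger Y:\ X\in\mathcal W_v,\ Y\in\mathcal W_w,\ v+w\le n\}.$$

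In particular,

$$\mathcal W_1=\operatorname{span}\{I,L_j\},\qquad \mathcal W_2=\operatorname{span}\{I,L_j,L_iL_j\},$$

$$\mathcal S_1=\mathcal W_1+\mathcal W_1^\dagger,\qquad \mathcal S_2=\mathcal W_2+\mathcal W_2^\dagger+\operatorname{span}\{L_i^\dagger L_j\}.$$

Let $m$ be the least $n\ge1$ with $G\in\mathcal S_n$, and let $m=\infty$ if there is none. We need one more condition, which is a semidefinite feasibility problem:

$$\sum_{ij}N_{ij}L_i^\dagger L_j\in\mathcal W_2+\mathcal W_2^\dagger\quad\text{for some positive definite matrix }N.\tag{R}$$

**Theorem 1.** *For every $\mathcal L$ and $T$, both $D_\epsilon$ and $D_\epsilon^{\rm qs}$ have, as $\epsilon\to0$, the order given in the first row whose condition holds. In class I an exact physical protocol exists.*

| Class | Condition | Order |
|---|---|---|
| I | $G\in\mathcal W_1$ | $1$ |
| II | $G\in\mathcal S_1$ | $\log\log(1/\epsilon)$ |
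| III | $G\in\mathcal S_2$ and (R) | $\log(1/\epsilon)$ |
| IV | $G\in\mathcal S_2$ | $\log^2(1/\epsilon)$ |
| V | $3\le m\le\infty$ | $\epsilon^{-(1/2-1/m)}$ |

Every class occurs. Write $\sigma_-=|0\rangle\langle1|=\sigma_+^\dagger$.

- **Class I** contains the Pauli Lindbladians. It also contains generators with nonscalar $H$, such as $H=L_1=\sigma_z$. A coherent part alone is therefore not an obstruction, contrary to Proposition 3 of [1].
- **Class II** contains the driven qubit with $H\propto\sigma_x$ and jumps proportional to $\sigma_-$ and $\sigma_z$. Here $\mathcal W_1$ consists of the upper triangular matrices, and $\mathcal S_1$ is the full matrix algebra.
- **Class III** contains the thermal qubit, with jumps $\sigma_\pm$ at unequal positive rates and any $H$.
- **Class IV** contains spontaneous emission, with the single jump $\sigma_-$ and any $H$.
- **Class V** contains $L_1=\operatorname{diag}(0,1,\dots,m)$ with $H=L_1^m$, for each finite $m\ge3$. Nontrivial closed systems have $m=\infty$.

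Related conditions appear elsewhere. The condition $G\in\mathcal W_1$ decides whether the Stein exponent for testing the identity against $\mathcal L$ is finite [11]. The space $\mathcal S_2$ is the Lindblad span of quantum metrology [12], enlarged by $L_iL_j$ and their adjoints.

The logarithmic protocols share one mechanism. The program is an approximate eigenvector of a non-normal matrix, and its eigenvalue encodes the time. Running the dynamics under the control of this matrix does not preserve the trace. The defect nearly vanishes on the intended programs, so it can be repaired within the noise that the target already has.

***Programming beyond classical programs.***— Call a program classical if all $\pi_t$ are diagonal in one basis.

**Proposition 2.** *Let $k$ be the least index with $G\in\mathcal W_k$, and let $k=\infty$ if there is none. If $k\ge3$, classical programs with error $\epsilon$ have dimension $\Omega(\epsilon^{-(1/2-1/k)})$.*

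The driven qubit has $k=3$. It needs $\frac16\log_2(1/\epsilon)-O(1)$ classical bits, while $\log_2\log\log(1/\epsilon)+O(1)$ qubits suffice. Spontaneous emission with $H=0$ has $k=\infty$, so the comparison of dimensions is $\epsilon^{-1/2}$ against $\log^2(1/\epsilon)$.

***Optimal programming cost of spontaneous emission.***— For the photon loss model of [1] we obtain a sharper law, valid on the whole time axis.

**Theorem 3.** *Let $H=0$ and $L_1=\sqrt\gamma\,\sigma_-$ with $\gamma>0$. Consider $D$-dimensional programs for all $t\ge0$. The least error of a physical protocol and the least programming cost of an exact HPTP protocol are both $\Theta(e^{-2\pi\sqrt D})$ as $D\to\infty$.*

The proof reduces the problem to an extremal problem for Blaschke products, which was solved by Newman [14] and Ganelius [15].

***Concluding remarks.***— The program dimension of a Lindbladian follows one of five kinds of law, and the same law gives the optimal tradeoff between memory and quasi-sampling cost. Many dynamics that cannot be programmed exactly still need very little quantum memory.

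The constants in Theorem 1 depend on $\mathcal L$ and $T$, and we do not bound gate counts. Our programs are continuous in $t$ but need not be analytic; the lower bounds assume no regularity. Natural next questions are the classification for $T=\infty$ and the sharp constants throughout class IV.

## References

[1] M. Jing, M. Guo, L. Zhu, H. Yao and X. Wang, Programmable open quantum systems, arXiv:2512.08279.

[2] M. A. Nielsen and I. L. Chuang, Phys. Rev. Lett. 79, 321 (1997).

[3] A. M. Kubicki, C. Palazuelos and D. Pérez-García, Phys. Rev. Lett. 122, 080505 (2019).

[4] Y. Yang, R. Renner and G. Chiribella, Phys. Rev. Lett. 125, 210501 (2020).

[5] M. Gschwendtner, A. Bluhm and A. Winter, Quantum 5, 488 (2021).

[6] M. Hillery, M. Ziman and V. Bužek, Phys. Rev. A 66, 042302 (2002).

[7] L. Banchi, J. Pereira, S. Lloyd and S. Pirandola, arXiv:1905.01316.

[8] J. Pereira, L. Banchi and S. Pirandola, arXiv:1912.10374.

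[9] M. Jing, M. Guo, H. Yao and X. Wang, arXiv:2609.01419.

[10] K. Liu and D. Han, arXiv:2610.20536.

[11] R. Salzmann, L. Lami, M. B. Plenio and S. F. Huelga, arXiv:2610.03629.

[12] R. Demkowicz-Dobrzański, J. Czajkowski and P. Sekatski, Phys. Rev. X 7, 041009 (2017); S. Zhou, M. Zhang, J. Preskill and L. Jiang, Nat. Commun. 9, 78 (2018).

[13] B. Regula, R. Takagi and M. Gu, Quantum 5, 522 (2021).

[14] D. J. Newman, Michigan Math. J. 11, 11 (1964).

[15] T. Ganelius, Ann. Acad. Sci. Fenn. Ser. A I 2, 129 (1976). See also A. P. Jang and S. Haber, Math. Comp. 70, 205 (2001), and K. Tanaka, T. Okayama and M. Sugihara, arXiv:1610.06844.

[16] S. R. Garcia, J. Mashreghi and W. T. Ross, *Introduction to Model Spaces and their Operators* (Cambridge University Press, 2016).

---

# Supplemental Material

Section I relates cost to error and describes the short-time structure of $\Phi_t$. Section II proves the upper bounds in Theorem 1. Section III proves the lower bounds and Proposition 2. Section IV proves Theorem 3.

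## I. Notations and preliminaries

In Sections I–III we rescale $\mathcal L$ so that $T=1$. Positive constants $c,C$ and the constants in $O(\cdot)$ depend only on $\mathcal L$, and never on the program dimension. We write $\mathrm{Ad}_X=X(\cdot)X^\dagger$. The orders in Theorem 1 are unchanged by $\epsilon\mapsto C\epsilon$, so error $O(\epsilon)$ suffices.

We use three elementary facts.

- Protocols for several time intervals combine by a direct sum of program spaces.
- Programs chosen separately for each time can be made continuous, at arbitrarily small extra error, by linear interpolation on a fine grid.
- Linear interpolation of $\Phi_t$ with step $\sqrt\epsilon$ has error $O(\epsilon)$. Hence $[0,u]$ costs $O(1+u/\sqrt\epsilon)$ classical levels.

### A. Programming cost and error

**Lemma S1.** *For small $\epsilon$, $D_\epsilon\le D^{\rm qs}_\epsilon\le2d^4D_{c\epsilon}$.*

*Proof.* By [13], an HPTP map can be written as $\mathcal P=(1+\eta)\mathcal P_+-\eta\mathcal P_-$, with channels $\mathcal P_\pm$ and $1+2\eta=\|\mathcal P\|_\diamond$. If $\mathcal P$ is exact, then $\mathcal P_+$ has error at most $\eta$, as observed in [9]. This gives the first inequality.

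Conversely, let a channel $\mathcal P$ have error $\delta$. Fix a basis $\Xi_\ell$ of the Hermiticity-preserving maps whose outputs are traceless. Add a classical register that selects one of the maps $\mathcal P\pm C\delta\,\Xi_\ell\circ\operatorname{Tr}_P$. Its distribution can cancel the error exactly and continuously in $t$. The resulting diamond norm is $1+O(\delta)$. ∎

By this lemma it suffices to prove Theorem 1 for $D_\epsilon$.

### B. Weighted process matrices

Let $\mathcal A=\bigcup_w\mathcal W_w$, which is a unital algebra. By definition,

$$\mathcal W_v\mathcal W_w\subseteq\mathcal W_{v+w},\qquad [G,\mathcal W_w]\subseteq\mathcal W_{w+2}.\tag{S1}$$

Choose a basis $K_a$ of $\mathcal A$, with weights $w_a$, such that the elements with $w_a\le w$ form a basis of $\mathcal W_w$. Take $K_0=I$, and take the $L_j$ as the elements of weight one. Let $w_*$ be the largest weight. Extend this basis to all matrices by elements of weight $\infty$, with the convention $t^\infty=0$.

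The process matrix $\chi$ of a map $\Psi$ is defined by $\Psi(\rho)=\sum_{ab}\chi_{ab}K_b\rho K_a^\dagger$. For maps supported on $\mathcal A$, put

$$\tau(\chi)=\sum_{ab}\chi_{ab}K_a^\dagger K_b=\Psi^\dagger(I),\qquad \Delta_u=\operatorname{diag}(u^{w_a/2}),\qquad\|\chi\|_u=\|\Delta_u^{-1}\chi\Delta_u^{-1}\|.$$

A block matrix $\boldsymbol\chi$ of operators on the program space defines the map

$$\mathcal Q_{\boldsymbol\chi}(\rho\otimes\pi)=\sum_{ab}\operatorname{Tr}[\pi\boldsymbol\chi_{ab}]\,K_b\rho K_a^\dagger.$$

It is completely positive if $\boldsymbol\chi\ge0$, and $\mathcal Q_{\boldsymbol\chi}^\dagger(I)=\tau(\boldsymbol\chi)$. Here and below, maps on the system act trivially on the program factor.

**Lemma S2.** *The map $\Psi_t=\Phi_t\circ\mathrm{Ad}_{e^{-tG}}$ has a process matrix $\chi(t)$ supported on $\mathcal A$. The matrix $\hat\chi(t)=\Delta_t^{-1}\chi(t)\Delta_t^{-1}$ extends to a continuous positive definite function on $[0,1]$.*

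*Proof.* Put $L_j(s)=e^{sG}L_je^{-sG}=\sum_ks^k\mathrm{ad}_G^k(L_j)/k!$. By the Dyson series, $\Psi_t$ has the Kraus operators

$$t^{n/2}L_{j_1}(ts_1)\cdots L_{j_n}(ts_n),\qquad0\le s_1\le\dots\le s_n\le1,$$

summed over $n$ and $j_1,\dots,j_n$ and integrated over the simplex. They lie in $\mathcal A$.

Let $f_a$ be the basis dual to $K_a$. Applying $f_a$ to these Kraus operators gives a square-integrable function $F_a(t)$, and $\chi(t)$ is the Gram matrix of the $F_a(t)$. Each $F_a$ is entire in $\sqrt t$, with expansion

$$F_a(t)=\sum_\omega t^{|\omega|/2}f_a(\omega)\,e_\omega.$$

Here $\omega$ runs over the words $\mathrm{ad}_G^{k_1}(L_{j_1})\cdots\mathrm{ad}_G^{k_n}(L_{j_n})$, and $|\omega|$ is the weight. The function $e_\omega$ is the monomial $\prod_is_i^{k_i}/k_i!$ in the sector $(j_1,\dots,j_n)$. These monomials are linearly independent.

Since $f_a$ annihilates words of weight below $w_a$, the function $t^{-w_a/2}F_a(t)$ is continuous at zero. Its limit is $\sum_{|\omega|=w_a}f_a(\omega)e_\omega$. These limits are independent, because the words of weight $w$ span $\mathcal W_w$ modulo $\mathcal W_{w-1}$.

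For $t>0$, a linear relation among the $F_a(t)$ gives a functional that annihilates every word, and hence all of $\mathcal A$. So the $F_a(t)$ are independent as well. ∎

In particular, $c\Delta_t^2\le\chi(t)\le C\Delta_t^2$ and $\tau(\chi(t))=e^{-tG^\dagger}e^{-tG}$.

### C. Repairing trace preservation

Let $\mathcal S_\infty=\bigcup_n\mathcal S_n=\mathcal S_{2w_*}$. Choose a Hermitian basis $X_\alpha$ of $\mathcal S_\infty$, with weights $n_\alpha$, adapted to the spaces $\mathcal S_n$. For each $\alpha$, choose a Hermitian preimage of $X_\alpha$ under $\tau$ that is supported on entries with $w_a+w_b\le n_\alpha$. This defines a Hermiticity-preserving right inverse $\Lambda$ of $\tau$.

For $X=\sum_\alpha X_\alpha\otimes Y_\alpha$ and $0<u\le1$, put $|X|_u=\sum_\alpha u^{-n_\alpha/2}\|Y_\alpha\|$. Then

$$\|(\Delta_u^{-1}\otimes I)\Lambda(X)(\Delta_u^{-1}\otimes I)\|\le C|X|_u.\tag{S2}$$

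A map has *degree* $k$ if it sends every $\mathcal S_n$ into $\mathcal S_{n+k}$. A fixed map of degree $k$ has norm $O(u^{-k/2})$ with respect to $|\cdot|_u$.

The map $X\mapsto\sum_jL_j^\dagger XL_j$ has degree 2. So does $\mathcal D(X)=G^\dagger X+XG$, by (S1) and the identity

$$\mathcal D(X^\dagger Y)=[X,G]^\dagger Y+X^\dagger(G^\dagger+G)Y+X^\dagger[Y,G].$$

If $m<\infty$, put $\mu=\max(m,2)$. The identity $X^\dagger YG=X^\dagger GY+X^\dagger[Y,G]$ shows that $X\mapsto XG$ has degree $\mu$. Taking adjoints, so does $X\mapsto G^\dagger X$.

**Lemma S3.** *If $G\in\mathcal S_1$, then $G\in\mathcal A$.*

*Proof.* Write $G=X+Y^\dagger$ with $X,Y\in\mathcal W_1$. The algebra $\mathcal A$ is invariant under $\mathrm{ad}_Y$ and under $\mathrm{ad}_{Y^\dagger}=\mathrm{ad}_G-\mathrm{ad}_X$. It is therefore invariant under

$$\Omega=\mathrm{ad}_Y\mathrm{ad}_{Y^\dagger}+\mathrm{ad}_{Y^\dagger}\mathrm{ad}_Y.$$

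This map is positive semidefinite for the Hilbert–Schmidt product and commutes with taking adjoints. Its kernel is the commutant of $\{Y,Y^\dagger\}$. The projection onto the kernel is $E=p(\Omega)$, for a real polynomial with $p(0)=1$.

Since $\Omega(Y^\dagger)=-\mathrm{ad}_{Y^\dagger}^2(Y)\in\mathcal A$, we have $Y^\dagger-E(Y^\dagger)\in\mathcal A$. The element $E(Y)\in\mathcal A$ lies both in the $*$-algebra generated by $Y$ and in its commutant, so it is normal. Hence $E(Y^\dagger)=E(Y)^\dagger$ is a polynomial in $E(Y)$ and lies in $\mathcal A$. Thus $Y^\dagger\in\mathcal A$. ∎

## II. Constructing the programming protocols

### A. Exact programs in class I

This is a finite version of uniformization for Markov chains. If $G\in\mathcal W_1$, the process matrix of $\mathcal L+\alpha\mathcal I$ is supported on $\mathcal W_1$, and its jump block is the identity. It is positive for large $\alpha$, so $\mathcal E=\mathcal I+\mathcal L/\alpha$ is a channel.

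Let $n$ be the degree of the minimal polynomial of $\mathcal E$. Reducing $\Phi_t=e^{-\alpha t}\sum_k(\alpha t)^k\mathcal E^k/k!$ modulo this polynomial gives

$$\Phi_t=\sum_{k<n}p_k(t)\mathcal E^k,\qquad p_k(t)=e^{-\alpha t}(\alpha t)^k/k!+O(t^n).$$

For small $t$ the $p_k(t)$ are nonnegative, and they sum to one by trace preservation. Now write $\Phi_t=(\Phi_{t/M})^M$ with $M$ large. On $[0,1]$ this is a continuous mixture of finitely many powers of $\mathcal E$, which is an exact classical program.

### B. A processor controlled by a shift

Assume $m<\infty$ and fix $u,h\in(0,1]$. On $\mathbb C^n$, let $S|i\rangle=|i-1\rangle$ and $S|0\rangle=0$, and put $A=\sqrt h\,S$. On system and program, define

$$\mathcal M(\rho)=(G\otimes A^2)\rho+\rho(G\otimes A^2)^\dagger+\sum_j(L_j\otimes A)\rho(L_j\otimes A)^\dagger.$$

The map $e^{\mathcal M}$ is completely positive. Put

$$R=e^{-\mathcal M^\dagger}(I),\qquad\boldsymbol\chi=\chi(u)\otimes I+\Lambda e^{-u\mathcal D}(R-I),\qquad\mathcal P=\mathcal Q_{\boldsymbol\chi}\circ\mathrm{Ad}_{e^{uG}\otimes I}\circ e^{\mathcal M}.\tag{S3}$$

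By Section I C, $R$ lies in $\mathcal S_\infty$ tensored with the program operators, so these expressions are defined.

**Lemma S4.** *If $|R-I|_u$ is below a fixed constant, then $\mathcal P$ is a channel and $\boldsymbol\chi\ge c\Delta_u^2\otimes I$. At time $t=u+hz^2$, the following errors are attainable.*

1. *For $0\le z\le1/2$, the program $\psi_z\propto\sum_{i<n}z^i|i\rangle$ has error $O(hz^n)$.*
2. *For $1/4\le z\le1/2$ and $n$ above a fixed constant, some program has error $O(h^22^{-n})$.*

*Proof.* Since $\mathcal D$ has degree 2, the map $e^{-u\mathcal D}$ is bounded for $|\cdot|_u$ uniformly in $u$. Positivity follows from (S2) and Lemma S2. Moreover $\tau(\boldsymbol\chi)=e^{-u\mathcal D}(R)$, so $\mathcal P^\dagger(I)=e^{\mathcal M^\dagger}(R)=I$.

When the exponentials are expanded, all powers of $A^\dagger$ stand to the left of all powers of $A$. Therefore

$$\mathcal P(\cdot\otimes\pi)=\sum_{p+q\text{ even}}h^{(p+q)/2}\operatorname{Tr}[\pi S^{\dagger p}S^q]\,\mathcal T_{pq},\qquad\sum_{p,q}\|\mathcal T_{pq}\|_\diamond\le C,\tag{S4}$$

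where the maps $\mathcal T_{pq}$ depend only on $u$. If $A$ is replaced by a real number $x$, then $\mathcal M=x^2\mathcal L$ and $R=I$. Hence $\sum x^{p+q}\mathcal T_{pq}=\Phi_{u+x^2}$.

The unit vector $\psi_z$ is within $2z^n$ of the normalized eigenvector, with eigenvalue $z$, of the infinite backward shift. So every moment in (S4) is within $4z^n$ of $z^{p+q}$. This proves the first claim.

For the second claim, consider real density matrices on $\operatorname{span}\{|0\rangle,|2\rangle\}$. Their moments $(\langle S^2\rangle,\langle S^\dagger S\rangle)$ fill the disc with centre $(0,\frac12)$ and radius $\frac12$. For $1/4\le z\le1/2$, the point $(z^2,z^2)$ is uniformly interior to this disc.

Mixing $\psi_z$ with weight $O(2^{-n})$ of such a state therefore makes all moments with $p+q=2$ exact. The other moments remain accurate to $O(2^{-n})$, and in (S4) they carry a factor at most $h^2$. ∎

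### C. Upper bounds in classes IV and V

For $m=\infty$, linear interpolation gives $O(\epsilon^{-1/2})$. Suppose $m<\infty$. The norm of $\mathcal M^\dagger$ with respect to $|\cdot|_u$ is $O(hu^{-\mu/2})$, so Lemma S4 applies whenever $h\le cu^{\mu/2}$.

Cover $[0,\epsilon^{1/\mu}]$ by interpolation, using $O(\epsilon^{1/\mu-1/2})$ levels. Cover the rest by intervals $[v,2v]$, where $v=2^k\epsilon^{1/\mu}\le1$. On such an interval take $h=cv^{\mu/2}$ and a grid of base points $u\ge v/2$ with spacing $h/8$. Every time in the interval then satisfies $t-u\in[h/16,h/4]$ for some base point.

Since $h^2=O(2^{k\mu}\epsilon)$, the second claim of Lemma S4 gives error $O(\epsilon)$ with $n=O(1+k)$. The total dimension is

$$O\Big(\sum_k(1+k)\,(2^k\epsilon^{1/\mu})^{1-\mu/2}\Big).$$

This is $O(\log^2(1/\epsilon))$ for $\mu=2$, and $O(\epsilon^{1/m-1/2})$ for $m\ge3$. The same count shows that a fixed interval $[t_0,1]$ with $t_0>0$ costs $O(\log(1/\epsilon))$.

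### D. Doubly logarithmic programs in class II

Here $G\in\mathcal S_1$ and $w_*\ge1$. Put $\beta=1/(4w_*)$. We show that, for small $u$, a program of bounded dimension covers $[u,u^{1-\beta/2}]$ exactly.

Both $G$ and $\sum_jL_j^\dagger L_j$ lie in $\mathcal S_1$. Thus the system factors of $\mathcal M^\dagger(I)$ lie in $\mathcal S_1$, and those of $(\mathcal M^\dagger)^k(I)$ lie in $\mathcal S_{2k-1}$. Take $h=u^{1-\beta}$. Then

$$|R-I|_u\le\sum_{k\ge1}\frac{(Ch)^k}{k!}\,u^{-\min(k-1/2,\,w_*)}=O(u^{1/4}).$$

So Lemma S4 applies for $u$ below a constant $u_0$. Times in $[u,u^{1-\beta/2}]$ correspond to $z\le u^{\beta/4}$. With a fixed $n\ge4(w_*+1)/\beta$, the error is $O(u^{w_*+1})$.

We now remove this error. Let $\mathcal N$ be the space of Hermiticity-preserving maps supported on $\mathcal A$ whose outputs are traceless. Their process matrices are the Hermitian elements of $\ker\tau$. By Lemma S3, both the target and the implemented channel are supported on $\mathcal A$, so the error lies in $\mathcal N$.

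Since $\boldsymbol\chi\ge cu^{w_*}I$, adding $\xi\otimes I$ to $\boldsymbol\chi$ keeps $\mathcal P$ a channel for every Hermitian $\xi\in\ker\tau$ of norm at most $cu^{w_*}$. A classical register with $O(1)$ levels, selecting signed basis elements, realizes all $\xi$ in a ball of comparable radius.

If $\Xi\in\mathcal N$ has process matrix $\xi$, the implemented channel changes by $\Xi\circ\Gamma$, where

$$\Gamma=\operatorname{Tr}_P\circ\mathrm{Ad}_{e^{uG}\otimes I}\circ e^{\mathcal M}(\cdot\otimes|\psi_z\rangle\langle\psi_z|)=\mathcal I+O(h).$$

The map $\Gamma$ is supported on $\mathcal A$. For small $u$, the map $\Xi\mapsto\Xi\circ\Gamma$ is thus an automorphism of $\mathcal N$ with bounded inverse. After decreasing $u_0$, the error can be cancelled exactly.

A total of $O(\log\log(1/\epsilon))$ such intervals cover $[\epsilon,u_0]$, and the identity channel serves on $[0,\epsilon]$.

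On $[u_0,1]$, Lemma S2 and $G\in\mathcal A$ show that $\Phi_t$ has a positive definite process matrix on $\mathcal A$. It is therefore interior to a simplex of channels in the affine space $\Phi_t+\mathcal N$. By compactness, finitely many such simplices cover the arc, at a cost of $O(1)$ classical levels.

### E. Logarithmic programs in class III

Section II C spends $O(\log(1/\epsilon))$ levels on each dyadic time scale. Condition (R) allows the scales to share their levels. It supplies noise of the right shape that carries no drift $e^{uG}$.

**Lemma S5.** *If (R) holds, there are channels $\Theta_u$, for $0<u\le1$, whose process matrices $\theta(u)$ are supported on $\mathcal A$ and satisfy $c\Delta_u^2\le\theta(u)\le C\Delta_u^2$.*

*Proof.* Scale $N$ so that $N\ge I$. Choose $G'\in\mathcal W_2$ with $G'+G'^\dagger=-\sum_{ij}N_{ij}L_i^\dagger L_j$. Then

$$\mathcal L'(\rho)=(G'-G)\rho+\rho(G'-G)^\dagger+\sum_{ij}(N-I)_{ij}L_j\rho L_i^\dagger$$

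is a Lindbladian. Define

$$\Theta_u=\Phi_u\circ e^{u\mathcal L'}=\Psi_u\circ\Gamma_u,\qquad\Gamma_s=\mathrm{Ad}_{e^{sG}}\circ e^{s\mathcal L'}.$$

For $X=\sum_ax_aK_a\in\mathcal A$, put $\|X\|_u=\|\Delta_u^{-1}x\|$. By (S1), this norm and the norm $\|\cdot\|_u$ on maps are submultiplicative up to a constant, and $\mathrm{ad}_G$ has norm $O(1/u)$. Write $X(s)=e^{sG}Xe^{-sG}$. For $s\le u$ we obtain

$$\|G'(s)\|_u=O(1/u),\qquad\|L_j(s)\|_u=O(u^{-1/2}).$$

Now $\dot\Gamma_s=\mathcal K_s\circ\Gamma_s$, where

$$\mathcal K_s(\rho)=G'(s)\rho+\rho G'(s)^\dagger+\sum_{ij}(N-I)_{ij}L_j(s)\rho L_i(s)^\dagger.$$

Since $\|\mathcal K_s\|_u=O(1/u)$, Grönwall's inequality bounds $\|\Gamma_u\|_u$. This proves the upper bound.

For the lower bound, put $U_s=e^{sG}e^{s(G'-G)}$. It solves $\dot U_s=G'(s)U_s$, so $U_u^{\pm1}\in\mathcal A$ and $\|U_u^{\pm1}\|_u\le C$. By Lemma S2, the process matrix of $\Psi_u\circ\mathrm{Ad}_{U_u}$ is at least $c\Delta_u^2$. The Dyson series for $e^{u\mathcal L'}$ shows that $\Theta_u-\Psi_u\circ\mathrm{Ad}_{U_u}$ is completely positive. ∎

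We now construct the protocol for $G\in\mathcal S_2$ under (R). The constants $\eta$ and $\vartheta_0$ below will be chosen small, in that order.

**The processor.** Fix $\lambda\in(\frac12,1]$ and put

$$s_j=\lambda2^{-j},\qquad J=\lceil\log_2(1/\epsilon)\rceil,\qquad n=(w_*+1)J.$$

Form a chain of program levels $v$, each with a scale $u_v$ and a diagonal value $a_v$.

- For $j=J,J-1,\dots,0$, append two levels of scale $s_j$, first with $a_v=0$ and then with $a_v=s_j$.
- Finally, append $n$ levels of scale $\lambda$ with $a_v=0$.

The chain has $O(\log(1/\epsilon))$ levels. Define

$$Z|v\rangle=a_v|v\rangle+\eta u_{v-1}|v-1\rangle,\qquad Z_0=\operatorname{diag}(a_v),\qquad U=\operatorname{diag}(u_v),$$

omitting the second term of $Z|v\rangle$ at the first level. Put $R=(e^{-G\otimes Z})^\dagger e^{-G\otimes Z}$, and define $R_0$ in the same way from $Z_0$.

Let $\chi_v=\chi(a_v)$ if $a_v\ne0$, and $\chi_v=\theta(u_v)$ otherwise. Set

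$$\boldsymbol\chi=\sum_v\chi_v\otimes|v\rangle\langle v|+\Lambda(R-R_0),\qquad\mathcal P=\mathcal Q_{\boldsymbol\chi}\circ\mathrm{Ad}_{e^{G\otimes Z}}.$$

The first sum has image $R_0$ under $\tau$. Thus $\tau(\boldsymbol\chi)=R$, and $\mathcal P$ preserves the trace.

**Complete positivity.** Let $\boldsymbol\Delta=\bigoplus_aU^{w_a/2}$. By Lemmas S2 and S5, the first sum in $\boldsymbol\chi$ lies between $c\boldsymbol\Delta^2$ and $C\boldsymbol\Delta^2$. We claim that

$$\|\boldsymbol\Delta^{-1}\Lambda(R-R_0)\boldsymbol\Delta^{-1}\|\le C\eta.\tag{S5}$$

With $k=p+q$, expand

$$R-R_0=\sum_{k\ge1}\frac{(-1)^k}{p!\,q!}\,G^{\dagger p}G^q\otimes(Z^{\dagger p}Z^q-Z_0^k).$$

We have $G^{\dagger p}G^q\in\mathcal S_{2k}$. So the entries of $\Lambda(G^{\dagger p}G^q)$ are at most $C^k$, and they vanish unless $w_a+w_b\le2k$.

The $(v,v')$ entry of $Z^{\dagger p}Z^q-Z_0^k$ vanishes unless $|v-v'|\le k$. It is a sum of at most $2^k$ products along paths starting at $v$, each containing a factor $\eta$. Neighbouring scales differ by a factor at most 2. Apart from its factor $\eta$, if any, the $i$th entry in such a product is at most $\min(1,2^iu_v)$.

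Use the bound $2^iu_v$ on the first $\lceil(w_a+w_b)/2\rceil\le\min(k,w_*)$ entries, and the bound 1 on the rest. Since $u_{v'}\ge2^{-k}u_v$, the $(v,v')$ entry is at most $\eta C^ku_v^{w_a/2}u_{v'}^{w_b/2}$. Summing over the $2k+1$ diagonals, and then over $p$ and $q$, proves (S5).

For small $\eta$ we therefore have $c\boldsymbol\Delta^2\le\boldsymbol\chi\le C\boldsymbol\Delta^2$, with constants independent of $\eta$.

**The programs.** Let $t=s_j(1+\vartheta)\in[\epsilon,\eta/4]$, with $0\le\vartheta\le\vartheta_0$. Let $v_*$ be the level with $a_{v_*}=s_j$. Define $\psi$ by

$$\psi_{v_*}=1,\qquad\eta u_v\,\psi_{v+1}=(t-a_v)\,\psi_v.$$

Then $(Z-t)\psi$ is supported on the last level. The amplitudes behave as follows.

- For $v<v_*$ we have $t-a_v\ge u_v$, so $|\psi_v|\le\eta|\psi_{v+1}|$.
- The first amplitude beyond $v_*$ is $\vartheta/\eta$.
- The two steps at scale $2^is_j$, for $i\ge1$, multiply the modulus by at most $2^{1-i}/\eta$ and $1/\eta$.
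- Each step among the last $n$ levels multiplies it by at most $1/2$.

With $C_\eta$ depending also on $\eta$, it follows that

$$\sum_{v\ne v_*}\max(1,u_v/t)^{w_*}|\psi_v|\le2\eta+C_\eta\vartheta_0,\qquad\|(Z-t)\psi\|\le C_\eta2^{-n}.\tag{S6}$$

Normalize $\psi$ and put $\bar\chi=\langle\psi|\boldsymbol\chi|\psi\rangle$. By the second estimate in (S6), the processor implements $\mathrm{Ad}_{e^{tG}}$ followed by the map with process matrix $\bar\chi$, up to error $C_\eta2^{-n}$.

By the first estimate, each $(U/t)^{w_a/2}\psi$ is within $O(\eta+C_\eta\vartheta_0)$ of $|v_*\rangle$. Together with (S5), this gives

$$\Delta_t^{-1}\bar\chi\Delta_t^{-1}=\hat\chi(s_j)+O(\eta+C_\eta\vartheta_0).$$

Since $\hat\chi$ is uniformly continuous, $\|\chi(t)-\bar\chi\|_t$ can be made smaller than any given constant, uniformly in $j$ and $\lambda$. Moreover,

$$\tau(\chi(t)-\bar\chi)=e^{-tG^\dagger}e^{-tG}-\langle\psi|R|\psi\rangle$$

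has norm at most $C_\eta2^{-n}$. Define $\xi=(1-\Lambda\tau)(\chi(t)-\bar\chi)\in\ker\tau$. As $2^{-n}t^{-w_*}\le\epsilon$, the norm $\|\xi\|_t$ is also as small as we wish for small $\epsilon$. In addition, $\|\bar\chi+\xi-\chi(t)\|\le C_\eta\epsilon$.

**The correction.** It remains to add $\xi$. For each scale $s$, choose a basis $\xi_\ell(s)$ of the Hermitian part of $\ker\tau$ such that the matrices $\Delta_s^{-1}\xi_\ell(s)\Delta_s^{-1}$ are Hilbert–Schmidt orthonormal.

Let a classical register with $O(1)$ levels select one of the additions

$$\pm c_1\sum_v\xi_\ell(u_v)\otimes|v\rangle\langle v|$$

to $\boldsymbol\chi$. For a small $c_1$ independent of $\eta$, every branch is a channel.

The corresponding changes of $\bar\chi$ lie in $\ker\tau$. By (S6), they are within $O(\eta+C_\eta\vartheta_0)$ of $\pm c_1\xi_\ell(s_j)$ in the norm $\|\cdot\|_t$. Their convex hull thus contains a ball of fixed radius in the Hermitian part of $\ker\tau$. For small $\eta$ and $\vartheta_0$, this ball contains $\xi$. The final error is $O(\epsilon)$.

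Finitely many values of $\lambda$ cover $[\epsilon,\eta/4]$. Section II C covers $[\eta/4,1]$, and the identity channel covers $[0,\epsilon]$. The total dimension is $O(\log(1/\epsilon))$.

## III. Lower bounds on the program dimension

Let a processor of program dimension $D$ have error $\epsilon$. Write its Stinespring isometry as $W=\sum_aK_a\otimes B_a$, where $B_a$ maps the program space to the environment. Then $\|B_a\|\le C$ and

$$\sum_{ab}K_a^\dagger K_b\otimes B_a^\dagger B_b=I.\tag{S7}$$

The program $\pi_t$ implements the process matrix $\operatorname{Tr}[\pi_tB_a^\dagger B_b]$.

### A. Counting time scales

**Proposition S6.** *If $G\notin\mathcal W_1$, then $D=\Omega(\log\log(1/\epsilon))$. If $G\notin\mathcal S_1$, then $D=\Omega(\log(1/\epsilon))$.*

*Proof.* Choose a functional $f$ that vanishes on $\mathcal W_1$ and has $f(G)=1$. In the second case, let it vanish on $\mathcal S_1$. Put

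$$B_f=\sum_bf(K_b)B_b,\qquad Q(t)=\frac1t\sum_{w_a=1}B_a^\dagger B_a+\frac1{t^2}\sum_{w_a\ge2}B_a^\dagger B_a.$$

Let $\sqrt\epsilon\le t\le t_0$, with $t_0$ a small constant. The expansion $\Phi_t=\mathcal I+t\mathcal L+O(t^2)$ gives

$$\operatorname{Tr}[\pi_tQ(t)]\le C,\qquad\operatorname{Tr}[\pi_tB_0^\dagger B_f]=t+O(t^2).$$

Suppose $Q(t)$ has no eigenvalue in $[\delta,K]$. Let $\Pi$ project onto its eigenvalues below $\delta$. Then $\operatorname{Tr}[\pi_t(I-\Pi)]\le C/K$, and Cauchy–Schwarz gives

$$|\operatorname{Tr}[\pi_t(I-\Pi)B_0^\dagger B_f]|\le Ct/\sqrt K.$$

Applying $f$ to (S7) yields $B_0^\dagger B_f=-\sum_{a\ne0,\,b}f(K_a^\dagger K_b)B_a^\dagger B_b$. We have $\|B_a\Pi\|\le\sqrt{\delta t}$ for $w_a=1$, and $\|B_a\Pi\|\le\sqrt\delta\,t$ for $w_a\ge2$. Also $\operatorname{Tr}[\pi_tB_b^\dagger B_b]\le Ct$ for $b\ne0$. Therefore

$$t/2\le Ct\,(K^{-1/2}+\delta^{1/2})+C\sqrt{\delta t}.$$

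The last term comes only from $w_a=1$ and $b=0$. It is absent if $f$ vanishes on $\mathcal S_1$.

Hence, for a small constant $c$, the operator $Q(t)$ has an eigenvalue in $[ct,1/c]$ in the first case. In the second case it has one in $[c,1/c]$.

For $s<t$ we have $Q(s)\ge(t/s)Q(t)$, so the ordered eigenvalues satisfy $q_i(s)\ge(t/s)q_i(t)$. In the first case, one index $i$ cannot serve both $t$ and a time $s<c^2t^2$. In the second case, it cannot serve both $t$ and a time $s<c^2t$. Counting a doubly exponential, respectively geometric, sequence of times in $[\sqrt\epsilon,t_0]$ proves the claims. ∎

### B. Overlaps of program states

Write $W(e^{-tG}\otimes I)=\sum_aK_a\otimes B_a(t)$. By Lemma S2,

$$\operatorname{Tr}[\pi_tB_a(t)^\dagger B_a(t)]\le C(t^{w_a}+\epsilon).$$

Divide by $t^{w_a}+\epsilon$ and sum over $a$. By averaging, any eigenbasis of $\pi_t$ contains a unit vector $\psi_t$ such that

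$$W(I\otimes\psi_t)=\sum_aK_ae^{tG}\otimes\beta_a(t),\qquad\|\beta_a(t)\|\le C(t^{w_a/2}+\sqrt\epsilon).\tag{S8}$$

As in the no-programming arguments of [2,6], the isometry condition constrains the overlaps $\Gamma(s,t)=\langle\psi_s|\psi_t\rangle$:

$$\Gamma(s,t)\,e^{-sG^\dagger}e^{-tG}=\sum_{ab}\langle\beta_a(s)|\beta_b(t)\rangle K_a^\dagger K_b.\tag{S9}$$

Every Gram matrix formed from $\Gamma$ has rank at most $D$.

**Proposition S7.** *If (R) fails, then $D=\Omega(\log^2(1/\epsilon))$.*

*Proof.* The Hermitian matrices $N$ with $\sum_{ij}N_{ij}L_i^\dagger L_j\in\mathcal W_2+\mathcal W_2^\dagger$ form a subspace that misses the positive definite cone. By separation, there is a nonzero $F\ge0$ with $\sum_{ij}N_{ij}F_{ij}=0$ on this subspace. Hence there is a Hermitian functional $f$ that vanishes on $\mathcal W_2+\mathcal W_2^\dagger$ and satisfies $f(L_i^\dagger L_j)=F_{ij}$.

Since $-2\operatorname{Re}f(G)=\operatorname{Tr}F>0$, we may normalize so that $-f(G)=e^{i\varphi}$ with $|\varphi|<\pi/2$. Put $u=\epsilon^{1/3}$. For $s,t\le u$, applying $f$ to (S9) gives

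$$\Gamma(s,t)(e^{-i\varphi}s+e^{i\varphi}t)=Y(s,t)+O(u^{3/2}),\qquad Y(s,t)=\sum_{ij}F_{ij}\langle\beta_i(s)|\beta_j(t)\rangle.$$

Here $\beta_i$ is the coefficient of $L_i$, and $Y$ is a positive semidefinite kernel.

Let $\kappa=16\pi^2/\ln(1/u)$, and take all points $t_j=ue^{-\kappa j}$ in $[u^{5/4},u]$. There are $n=\Theta(\log^2(1/\epsilon))$ of them. Entrywise,

$$\Gamma(t_j,t_k)=\tilde Y_{jk}M_{jk}+O(u^{1/4}),$$

where

$$\tilde Y_{jk}=\frac{Y(t_j,t_k)}{2\sqrt{t_jt_k}},\qquad M_{jk}=\operatorname{sech}\Big(\frac{\kappa(j-k)}2+i\varphi\Big).$$

The matrix $\tilde Y$ is positive semidefinite, with diagonal entries $\cos\varphi+O(u^{1/4})$.

The Fourier transform of $y\mapsto\operatorname{sech}(y/2+i\varphi)$ is

$$2\pi e^{-2\varphi\omega}\operatorname{sech}(\pi\omega)\ge2\pi e^{-2\pi|\omega|}.$$

By Poisson summation, the symbol of the Toeplitz matrix $M$ is at least $(2\pi/\kappa)e^{-2\pi^2/\kappa}$. Thus $M\ge u^{1/8}I$ for small $u$. The Schur product theorem now bounds the least eigenvalue of the Gram matrix below by

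$$\tfrac12u^{1/8}\cos\varphi-O(nu^{1/4})>0.$$

The Gram matrix is nonsingular, so $D\ge n$. ∎

**Proposition S8.** *If $3\le m\le\infty$, then $D=\Omega(\epsilon^{1/m-1/2})$.*

*Proof.* Choose $f$ vanishing on $\mathcal S_{m-1}$ with $f(G)=1$. For $m=\infty$, let it vanish on $\mathcal S_\infty$. Since $G+G^\dagger\in\mathcal S_2$, we have $f(G^\dagger)=-1$. Put $u=\epsilon^{1/m}$ for finite $m$, and let $u$ be a small constant otherwise.

Let $p(s,t)=f(e^{-sG^\dagger}e^{-tG})$ for $s,t\le u$. Then $\partial_sp=1+O(u)$. By Lemma S2, $p(t,t)=f(\tau(\chi(t)))=O(\sqrt\epsilon)$. By (S8), applying $f$ to the right side of (S9) also gives $O(\sqrt\epsilon)$. Hence

$$|\Gamma(s,t)|\,|s-t|\le C\sqrt\epsilon.$$

Take $n=\Theta(u/\sqrt\epsilon)$ times with spacing $2C\sqrt\epsilon$. Their Gram matrix satisfies $|\Gamma_{jk}|\le1/(2|j-k|)$ off the diagonal. Its rank is at least

$$\frac{(\operatorname{Tr}\Gamma)^2}{\operatorname{Tr}\Gamma^2}\ge\frac n{1+\pi^2/12}.\qquad∎$$

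Propositions S6–S8 match the constructions of Section II. With Lemma S1, this proves Theorem 1.

### C. Classical programs

*Proof of Proposition 2.* Choose every $\psi_t$ in (S8) from the common eigenbasis. Put $u=\epsilon^{1/k}$, or let $u$ be a small constant if $k=\infty$. If $\psi_s=\psi_t$ with $s,t\le u$, then

$$\sum_aK_a\otimes\beta_a(s)=\sum_aK_ae^{(t-s)G}\otimes\beta_a(t).$$

Apply a functional with $f(G)=1$ that vanishes on $\mathcal W_{k-1}$, or on $\mathcal A$ if $k=\infty$. The left side is $O(\sqrt\epsilon)$. The right side is

$$O(\sqrt\epsilon)+(t-s)\big[\beta_0(t)+O(\sqrt u+\sqrt\epsilon)\big].$$

Since $W$ is an isometry, $\|\beta_0(t)\|=1+O(\sqrt u+\sqrt\epsilon)$. Thus $|t-s|=O(\sqrt\epsilon)$, and $\Omega(u/\sqrt\epsilon)$ distinct basis vectors are needed. ∎

## IV. Proofs of programming spontaneous emission

Put $x=e^{-\gamma t/2}$ and $y=(1-x)/(1+x)$. The target multiplies the coherence by $x$ and the excited population by $x^2$.

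For a contraction $B$ and $0\le x<1$, define $M_x=(B-x)(I-xB)^{-1}$. Direct calculation gives

$$I-M_x^\dagger M_x=(1-x^2)(I-xB^\dagger)^{-1}(I-B^\dagger B)(I-xB)^{-1},\tag{S10}$$

$$(B-x)(I+xM_x)=(1-x^2)M_x.\tag{S11}$$

Let $z_k$ be the eigenvalues of $B$ in the open unit disc, and put $a_k=(1-z_k)/(1+z_k)$. Eigenvalues on the unit circle contribute factors of modulus one to the determinant, so

$$|\det M_x|=b(y):=\prod_k\left|\frac{y-a_k}{y+a_k}\right|.$$

### A. The lower bound

Let $W$ be the isometry of a processor with error $\epsilon$, and put $W_{jj}=\langle j|W|j\rangle$. The functional $K\mapsto K_{11}-xK_{00}$ annihilates both Kraus operators of the target, and the target fixes $|0\rangle$. Averaging over an eigenbasis of the program therefore gives a unit vector $\psi$ with

$$\|(W_{11}-xW_{00})\psi\|^2+\langle\psi|I-W_{00}^\dagger W_{00}|\psi\rangle\le C\epsilon.$$

The $D\times D$ contraction $B=W_{00}^\dagger W_{11}$ then satisfies $\|(B-x)\psi\|\le C\sqrt\epsilon$. Hence $\|M_x\psi\|\le C\sqrt\epsilon/(1-x)$.

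By (S10), $M_x$ is a contraction, so its least singular value is at least $|\det M_x|$. Since $y\le1-x$, we obtain

$$y\,b(y)\le C\sqrt\epsilon\qquad(0<y<1).$$

The next step is Newman's argument [14]. For $\operatorname{Re}a>0$, the function $\ln|(y+a)/(y-a)|$ is nonnegative on $y>0$. At fixed $|a|$ it is largest for real $a$, where its integral against $dy/y$ equals $\pi^2/2$. Integrating the logarithm of the last inequality over $[e^{-\ell},1]$ against $dy/y$ gives

$$\ell\ln(C\sqrt\epsilon)\ge-\ell^2/2-D\pi^2/2.$$

Taking $\ell=\pi\sqrt D$ yields $\epsilon\ge ce^{-2\pi\sqrt D}$. The decomposition used in Lemma S1 transfers this bound to the programming cost.

### B. The optimal protocol

We use Ganelius's theorem [15] in the following form. There is an absolute constant $C_0$ such that, for every $n$, some $a_1,\dots,a_n>0$ satisfy

$$\max_{0\le y\le1}y\,b(y)\le\delta:=C_0e^{-\pi\sqrt n}.$$

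Put $z_k=(1-a_k)/(1+a_k)$ and $c_k=\sqrt{1-z_k^2}$. Take the real upper triangular model matrix [16]

$$B_{kk}=z_k,\qquad B_{kl}=c_kc_l\prod_{k<j<l}(-z_j)\quad(k<l).$$

It satisfies $I-B^\dagger B=vv^T$, with $v_k=c_k\prod_{j<k}(-z_j)$. By (S10), all but one of the singular values of $M_x$ equal one. So there is a real unit vector $\phi$ with $\|M_x\phi\|=b(y)$.

If $y\ge2\delta$, then $b(y)\le1/2$, and $(I+xM_x)\phi$ has norm at least $1/2$. By (S11), its normalization $\psi$ satisfies

$$\|(B-x)\psi\|\le2(1-x^2)b(y)\le8\delta.$$

Now replace $B$ by $B\oplus0\oplus1$. The last level gives the same estimate when $y<2\delta$. Thus every $x\in[0,1]$ has a real pure program with $\|(B-x)\psi\|\le8\delta$.

Let the processor apply the Kraus operators

$$|0\rangle\langle0|\otimes I+|1\rangle\langle1|\otimes B,\qquad|0\rangle\langle1|\otimes\sqrt{I-B^\dagger B},$$

and then discard the program. It multiplies the coherence by $\langle B\rangle$ and the excited population by $\langle B^\dagger B\rangle$.

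For the programs just found, $\langle B\rangle$ is real and within $8\delta$ of $x$, and $\langle B^\dagger B\rangle-\langle B\rangle^2\le64\delta^2$. The two added levels give $\langle B\rangle=0$ and $\langle B\rangle=1$. Choose finitely many of these programs, including the two added levels, whose means have gaps $O(\delta)$. Linear interpolation between them gives continuous programs with

$$\langle B\rangle=x,\qquad\langle B^\dagger B\rangle=x^2+e(x),\qquad0\le e(x)\le K\delta^2,$$

for an absolute constant $K>0$. The implemented channel differs from the target by $e(x)\Xi$, where $\Xi(\rho)=\rho_{11}(|1\rangle\langle1|-|0\rangle\langle0|)$. The error is therefore $O(\delta^2)$, in dimension $n+2$.

For an exact protocol, subtract $2K\delta^2\,\Xi\circ\operatorname{Tr}_P$ from this processor. Then adjoin two further levels that implement the target channels at $x=0$ and $x=1$.

At coherence factor $x$, the modified block gives a population factor strictly below $x^2$. A mixture of the two new levels gives the population factor $x\ge x^2$. Mixing the two, with weights continuous in $x$, gives exactly $x^2$.

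This HPTP processor has program dimension $n+4$ and diamond norm at most $1+4K\delta^2$. Taking $n=D-4$ gives $\delta^2=O(e^{-2\pi\sqrt D})$, which completes the proof of Theorem 3. ∎
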